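\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Pseff}{\operatorname{Pseff}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\AJt}{{}^{\rm t}\!\operatorname{AJ}}
\newcommand{\Psefft}{{}^{\rm t}\!\operatorname{Pseff}}
\newcommand{\Neft}{{}^{\rm t}\!\operatorname{Nef}}

\title{Abel-Jacobi faces on the symmetric product of a curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

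\begin{document}

\begin{abstract}
Bastianelli, Kouvidakis, Lopez and Viviani proved that, in several ranges of $n$ and $d$, the Abel-Jacobi faces of the tautological cone of pseudoeffective $n$-cycles on the symmetric product $C_d$ form a maximal chain of perfect faces. We give a short proof that handles all the ranges at once. We add base points to a single linear series, and Vandermonde's identity shows that the resulting subordinate varieties pair triangularly with the tautological monomials. We also extend from very general to arbitrary curves the existence of an Abel-Jacobi facet when $d$ is at least the genus.
\end{abstract}

\maketitle

\section{Introduction}

Cones of cycles of intermediate dimension are far less understood than cones of divisors or of curves, and symmetric products of curves were proposed as a test case in \cite[\S 6]{DELV}. Bastianelli, Kouvidakis, Lopez and Viviani found two kinds of faces of their pseudoeffective cones: one comes from the diagonals \cite{BKLV1}, the other from the Abel-Jacobi morphism \cite{BKLV2}. Here we give a short proof of the main theorem of the second paper.

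Fix a smooth projective irreducible curve $C$ of genus $g\geq 1$ and a point $p\in C$. Let $\alpha_d\colon C_d\to \Pic^d(C)$ be the Abel-Jacobi morphism. The symmetric product $C_d$ carries the ample class $x=[p+C_{d-1}]$ and the semiample class $\theta=\alpha_d^*[\Theta]$. They generate the \emph{tautological ring} $R^*(C_d)$ inside the ring of real cycles modulo numerical equivalence, and we put $R_n(C_d)=R^{d-n}(C_d)$. We write $\theta^{\geq i,n}\subseteq R^n(C_d)$ for the span of the monomials $\theta^jx^{n-j}$ with $j\geq i$.

Let $\Pseff_n(C_d)$ be the closure of the cone of effective $n$-dimensional classes. Let $\Psefft_n(C_d)$ be the closure of the cone of those effective classes that lie in $R_n(C_d)$, and let $\Neft^n(C_d)\subseteq R^n(C_d)$ be its dual. For $0\leq n\leq d$ we use throughout the notation
$$m:=d-n,\qquad \nu:=\min\{n,g\},\qquad e:=\max\{0,\nu-m\}.$$
Thus $\nu-e=\min\{n,m,g\}$ and $d+e=\max\{d,n+\nu\}$. The \emph{Abel-Jacobi faces} are defined for $n-\nu<r\leq n$ by
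$$\AJ_n^r(C_d):=\{z\in \Pseff_n(C_d): z\cdot\theta^{n+1-r}=0\},\qquad \AJt_n^r(C_d):=\AJ_n^r(C_d)\cap\Psefft_n(C_d).$$
In the language of \cite[\S 4.2]{FL16}, they consist of the classes of contractibility index at least $r$.

Two kinds of subvarieties will appear: the Brill-Noether varieties $C_d^r=\{D:\dim|D|\geq r\}$, and the \emph{subordinate variety} $\Gamma_d(\fl)\subseteq C_d$ of a linear series $\fl$, whose points are the divisors contained in a member of $\fl$. As usual, a $\g^n_l$ is a linear series of dimension $n$ and degree $l$. It may be incomplete and may have base points.

\begin{theoremalpha}\label{T:A}
Let $0\leq n\leq d$ and suppose that $C$ carries a $\g^n_{d+e}$, say $\fl$. Then $\Psefft_n(C_d)$ has dimension $\nu-e+1$, and $\AJt_n^r(C_d)$ is non-trivial exactly for $n-\nu<r\leq n-e$. For these $r$ it is a perfect face of dimension $n-e+1-r$, and its dual is the perfect face $\theta^{\geq n+1-r,n}\cap\Neft^n(C_d)$.

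For $0<n<d$ we thus have dual maximal chains of perfect non-trivial faces
\begin{gather*}
\cone([\Gamma_d(\fl)])=\AJt_n^{n-e}(C_d)\subset\dots\subset\AJt_n^{n+1-\nu}(C_d)\subset\Psefft_n(C_d),\\
\cone(\theta^\nu x^{n-\nu})=\theta^{\geq\nu,n}\cap\Neft^n(C_d)\subset\dots\subset\theta^{\geq e+1,n}\cap\Neft^n(C_d)\subset\Neft^n(C_d).
\end{gather*}
\end{theoremalpha}

Suitable choices of $\fl$ give the main theorem \cite[Thm.~B]{BKLV2}, which is cases (1)--(3) below, and its hyperelliptic companion \cite[Thm.~C]{BKLV2}, which is contained in cases (2) and (4).

\begin{theoremalpha}[Bastianelli--Kouvidakis--Lopez--Viviani]\label{T:B}
The conclusions of Theorem \ref{T:A} hold in each of the following cases. For $0<n<d$, the last column generates the ray $\AJt_n^{n-e}(C_d)$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|c|c|c}
 & \text{assumption} & e & n-e & \text{generator}\\ \hline
(1) & g\leq\max\{n,m\} & g-\min\{g,m\} & \min\{n,d-g\} & \theta^{\min\{g,m\}}x^{\max\{m-g,0\}}\\
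(2) & C_d^n\neq\emptyset & 0 & n & [\Gamma_d(\fl)],\ \fl \text{ any } \g^n_d\\
(3) & n=g-1,\ g\leq d\leq 2g-2 & 2g-2-d & d-g+1 & [C_d^{d-g+1}]\\
(4) & C\text{ hyperelliptic},\ m\leq n<g & 2n-d & d-n & [C_d^{d-n}]
\end{array}
$$
In case $(1)$ we also have $\AJt_n^r(C_d)=\theta^{\geq g-n+r,m}\cap\Psefft_n(C_d)$ for all $n-\nu<r\leq n$.
\end{theoremalpha}

Case (1) includes all $d>2g-2$. Case (2) includes all $d\geq\frac{ng}{n+1}+n$, by the existence theorem of Brill-Noether theory \cite{KL72}, and all $d\geq 2n$ if $C$ is hyperelliptic.

The only earlier proof that we know is the one in \cite[\S\S 4--7]{BKLV2}. It treats the four cases separately, each with its own family of cycles. It also needs a case-by-case computation of the spaces $\theta^{\geq i,n}$ and their orthogonals \cite[\S 3.5]{BKLV2}. This rests in turn on the description of $R^*(C_d)$ in \cite[\S 2.3]{BKLV1}, which is deduced from Collino's presentation of the Chow ring of $C_d$.

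We use a single family, $\Gamma_d(\fl),\Gamma_d(\fl+p),\Gamma_d(\fl+2p),\dots$, and compute its intersection numbers by the identity \eqref{E:key}. Together with an elementary upper bound on $\dim R^m(C_d)$, this identity yields bases of the tautological spaces, their duality, and the spans and supporting hyperplanes of all the faces. The enumerative input consists of two textbook formulas (Facts \ref{F:poincare} and \ref{F:sub}), which the earlier proof uses as well. No result of \cite{BKLV1} or \cite{BKLV2} is assumed.

Several ideas come from earlier work. Perfectness is obtained from a triangular pairing between effective classes and nef monomials already in \cite[\S 5]{BKLV2}. The Brill-Noether varieties of cases (3) and (4) are related to subordinate varieties in \cite[Ex.~3.9, Prop.~7.1]{BKLV2} and, for divisors in the hyperelliptic case, in \cite{Mus}. The upper bound in Lemma \ref{L:dim} comes from Macdonald's relations \cite{Mac}, of which we reprove the case we need. Hausel and Thaddeus \cite[\S 5]{HT} pair classes of the same shape as our $\gamma_i$ with all monomials, in order to find relations in cohomology.

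The last section is not needed for Theorems \ref{T:A} and \ref{T:B}. It gives direct proofs of the existence results of \cite[Thm.~A]{BKLV2}, in the following stronger form.

\begin{theoremalpha}\label{T:C}
\noindent
\begin{enumerate}[(1)]
\item Let $1\leq n\leq d-1$ and $2d\geq n+g+1$. Then $\Pseff_n(C_d)$ has a non-trivial Abel-Jacobi face. So does $\Psefft_n(C_d)$, provided that $d>g$ or $C$ is Brill-Noether general.
\item Let $1\leq n\leq d$. If $d\geq g$, or if $C$ carries a $\g^n_{d+e}$, then $\AJt_n^{n+1-\nu}(C_d)$ is a facet of $\Psefft_n(C_d)$.
\item Let $C$ be Brill-Noether general, $r\geq\max\{1,d-g+1\}$ and $\rho:=g-(r+1)(g-d+r)\geq 0$. Then $\AJ^r_{r+\rho}(C_d)=\AJt^r_{r+\rho}(C_d)=\cone([C_d^r])$, and this ray is extremal in $\Pseff_{r+\rho}(C_d)$ and in $\Psefft_{r+\rho}(C_d)$.
\end{enumerate}
\end{theoremalpha}

The improvement is in (2). In \cite{BKLV2} the whole range $d\geq g$ is reached only for very general curves over uncountable fields, by means of \cite{FL17b}.

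\section{Preliminaries}

\subsection{Notations and conventions}

The ground field is algebraically closed, and its characteristic is arbitrary. Numbered references to \cite{BKLV1,BKLV2,HT} follow the arXiv versions.

Let $K$ be a closed convex cone spanning a finite-dimensional real vector space. A \emph{supporting hyperplane} is the kernel of a non-zero linear form that is non-negative on $K$. Intersecting $K$ with supporting hyperplanes gives a face. A face $F$ of codimension $c$ is \emph{perfect} if its span $\langle F\rangle$ is the intersection of $c$ supporting hyperplanes. It is a \emph{facet} if $c=1$, and it is \emph{non-trivial} if $F\neq\{0\},K$. Its \emph{dual face} is $F^\perp\cap K^\vee$. A chain of non-trivial faces is \emph{maximal} if each of the dimensions $1,\dots,\dim K-1$ occurs in it.

\subsection{Tautological ring}

Since $\Pic^d(C)$ has dimension $g$, we have $\theta^{g+1}=0$.

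\begin{fact}[Poincar\'e's formula; {\cite[Chap.~I, \S 5]{ACGH}, \cite[Appendix]{Mat}}]\label{F:poincare}
For $0\leq k\leq d$ we have $\theta^k\cdot x^{d-k}=k!\binom{g}{k}$.
\end{fact}

\begin{lemma}\label{L:dim}
Both $R^m(C_d)$ and $R^n(C_d)$ have dimension at most $\min\{n,m,g\}+1$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $R^m(C_d)$. We pull $x$ and $\theta$ back to the ordinary product $C^d$ and compute in $\ell$-adic cohomology, with $\ell$ prime to the characteristic. A rational linear relation among monomials that holds there also holds numerically on $C_d$, by the projection formula.

Let $\eta\in H^2(C)$ be the class of a point. Let $\xi_a,\xi'_a$ ($1\leq a\leq g$) be a symplectic basis of $H^1(C)=H^1(\Pic^d(C))$, so that $\xi_a\xi'_a=\eta$ on $C$ and $[\Theta]=\sum_a\xi_a\xi'_a$ on $\Pic^d(C)$. A superscript $(u)$ will denote pull-back from the $u$-th factor of $C^d$. Then
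$$x=\sum_u\eta^{(u)},\qquad \theta=\sum_a\sigma_a,\qquad\text{where}\quad \sigma_a=\Big(\sum_u\xi_a^{(u)}\Big)\Big(\sum_v{\xi'_a}^{(v)}\Big).$$
We have $\sigma_a^2=0$ and $\sigma_a=x+\tau_a$, where $\tau_a=\sum_{u\neq v}\xi_a^{(u)}{\xi'_a}^{(v)}$. So $\theta^j/j!$ is the $j$-th elementary symmetric function of $x+\tau_1,\dots,x+\tau_g$. Hence each $\theta^jx^{m-j}$ is an integral combination of the classes
$$y_k=x^{m-k}\sum_{a_1<\dots<a_k}\tau_{a_1}\cdots\tau_{a_k},\qquad 0\leq k\leq\min\{m,g\}.$$
Each term in the expansion of $y_k$ is a product of $m+k$ classes $\eta,\xi_a,\xi'_a$ pulled back from the factors. If two of them come from the same factor, the term vanishes: only $\xi_a$ and $\xi'_a$ have a non-zero product on $C$, and $\tau_a$ places these on different factors. Thus $y_k=0$ when $m+k>d$, that is, when $k>n$.
\end{proof}

\subsection{Subordinate varieties}

Let $\fl$ be given by an $(n+1)$-dimensional subspace $V\subseteq H^0(C,L)$. As a scheme, $\Gamma_d(\fl)$ is the locus where the evaluation map $V\to H^0(L|_D)$ has rank at most $n$. Its class is given by the following classical formula. The proof, by Porteous' formula and Grothendieck-Riemann-Roch, is valid in every characteristic.

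\begin{fact}[{\cite[Chap.~VIII, Lemma 3.2]{ACGH}}]\label{F:sub}
Let $0\leq n\leq d$ and $i\geq 0$. If $\fl$ is a $\g^n_{d+i}$, then $\Gamma_d(\fl)$ has pure dimension $n$ and its class is
\begin{equation}\label{E:gamma}
\gamma_i:=\sum_{t=0}^{m}\binom{m+i-g}{t}\frac{x^t\theta^{m-t}}{(m-t)!}\in R_n(C_d).
\end{equation}
\end{fact}

In this situation $\alpha_d$ maps $\Gamma_d(\fl)$ into $\{L(-E):E\in C_i\}$, which has dimension at most $i$. Therefore
\begin{equation}\label{E:kill}
[\Gamma_d(\fl)]\cdot\theta^{i+1}=0.
\end{equation}

\section{Abel-Jacobi faces}

This section proves Theorem \ref{T:A}. Put $\mu_j:=\theta^jx^{n-j}$, and define $\gamma_i$ by \eqref{E:gamma}. For $0\leq i\leq\nu$ we will compare the subspaces
$$\Sigma_i:=\langle\gamma_e,\dots,\gamma_i\rangle\subseteq R_n(C_d)\qquad\text{and}\qquad\theta^{\geq i+1,n}=\langle\mu_{i+1},\dots,\mu_\nu\rangle\subseteq R^n(C_d),$$
where $\Sigma_i=\{0\}$ if $i<e$.

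\begin{lemma}\label{L:key}
For $e\leq i,j\leq\nu$, the number $\gamma_i\cdot\mu_j$ is positive if $j\leq i$ and zero if $j>i$. The classes $\gamma_e,\dots,\gamma_\nu$ form a basis of $R_n(C_d)$, and $\mu_e,\dots,\mu_\nu$ form a basis of $R^n(C_d)$. For $0\leq i\leq\nu$, each of $\Sigma_i$ and $\theta^{\geq i+1,n}$ is the orthogonal of the other.
\end{lemma}

\begin{proof}
Fact \ref{F:poincare} and Vandermonde's identity give
\begin{equation}\label{E:key}
\gamma_i\cdot\mu_j=\frac{g!}{(g-j)!}\sum_{t=0}^m\binom{m+i-g}{t}\binom{g-j}{m-t}=\frac{g!}{(g-j)!}\binom{m+i-j}{m}.
\end{equation}
The first assertion follows, because $m+i-j\geq m+e-\nu\geq 0$. So the matrix $(\gamma_i\cdot\mu_j)$ is triangular and invertible. Its size is $\nu-e+1=\min\{n,m,g\}+1$, hence both families are bases by Lemma \ref{L:dim}. The last assertion is read off from the triangular shape.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
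Write $P=\Psefft_n(C_d)$ and $P^\vee=\Neft^n(C_d)$. Since $x$ and $\theta$ are nef, every $\mu_j$ lies in $P^\vee$. For $e\leq k\leq\nu$, the series $\fl+(k-e)p$ is a $\g^n_{d+k}$. By Fact \ref{F:sub} and \eqref{E:kill}, it follows that
$$\gamma_k\in P\qquad\text{and}\qquad\gamma_k\cdot\theta^{k+1}=0.$$
In particular $P$ and $P^\vee$ have dimension $\nu-e+1$, by Lemma \ref{L:key}.

Put $i=n-r$, so that $0\leq i<\nu$. We have just seen that $\theta^{i+1}$ kills $\Sigma_i$. Conversely, a class of $R_n(C_d)$ killed by $\theta^{i+1}$ is orthogonal to $\theta^{\geq i+1,n}$, so it lies in $\Sigma_i$. Hence
\begin{equation}\label{E:face}
\AJt_n^r(C_d)=\Sigma_i\cap P.
\end{equation}
This is $\{0\}$ if $i<e$.

Let $i\geq e$. Then \eqref{E:face} contains the basis $\gamma_e,\dots,\gamma_i$ of $\Sigma_i$, and $\Sigma_i$ is the intersection of the supporting hyperplanes $\mu_{i+1}^\perp,\dots,\mu_\nu^\perp$ of $P$. So \eqref{E:face} is a perfect face of dimension $i-e+1$ and codimension $\nu-i$. Its dual face is $\theta^{\geq i+1,n}\cap P^\vee$. This contains the basis $\mu_{i+1},\dots,\mu_\nu$ of $\theta^{\geq i+1,n}$, which is the intersection of the supporting hyperplanes $\gamma_e^\perp,\dots,\gamma_i^\perp$ of $P^\vee$. So the dual face is perfect, of dimension $\nu-i$.

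As $i$ runs from $e$ to $\nu-1$ we get the two maximal chains. Their one-dimensional members are the rays generated by $\gamma_e=[\Gamma_d(\fl)]$ and by $\mu_\nu$, since $\gamma_e\cdot\mu_e>0$ and $\gamma_\nu\cdot\mu_\nu>0$ exclude the opposite rays.
\end{proof}

\section{The $\theta$-faces, subordinate faces and Brill-Noether faces}

To deduce Theorem \ref{T:B}, we have to name a $\g^n_{d+e}$ in each case and recognize its subordinate variety.

\begin{proof}[Proof of Theorem \ref{T:B}]
(1) Here $e=g-\min\{g,m\}$, so $d+e\geq n+g$ and Riemann-Roch provides a $\g^n_{d+e}$. For $e\leq k\leq\nu$ we have $m+k-g\geq0$, so only the terms with $t\leq m+k-g$ survive in the sum defining $\gamma_k$. This means that $\gamma_k\in\theta^{\geq g-k,m}$. For $k=e$ it also shows that $\gamma_e$ is a positive multiple of $\theta^{\min\{g,m\}}x^{\max\{m-g,0\}}$. By \eqref{E:face} we get $\AJt_n^r(C_d)\subseteq\theta^{\geq g-n+r,m}\cap\Psefft_n(C_d)$. The opposite inclusion holds because $\theta^{g+1}=0$.

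(2) Let $D\in C_d^n$. If $D$ is special, then $m\geq n$ by Clifford's theorem. Otherwise $m\geq g$ by Riemann-Roch. So $e=0$, and $|D|$ contains a $\g^n_d$.

(3) Here $d+e=2g-2$, and we take $\fl=|K_C|$. The schemes $\Gamma_d(\fl)$ and $C_d^{d-g+1}$ coincide: both are the locus where $H^0(K_C)\to H^0(K_C|_D)$ has rank at most $g-1$ (see \cite[Chap.~IV, \S 1]{ACGH}).

(4) Here $d+e=2n$, and we take for $\fl$ the series of sums of $n$ fibers of the double cover $C\to\PP^1$. Write $D\in C_d$ as a sum of $a$ fibers and an effective divisor containing no fiber. The smallest sum of fibers containing $D$ has $d-a$ terms. Since the canonical divisors are the sums of $g-1$ fibers, Riemann-Roch gives $\dim|D|=\max\{a,d-g\}$. As $m>d-g$, the sets $\Gamma_d(\fl)$ and $C_d^m$ are both defined by the condition $a\geq m$. This set is irreducible, being an image of $(\PP^1)^m\times C^{n-m}$. So $[C_d^m]$ is a positive multiple of $[\Gamma_d(\fl)]$.
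\end{proof}

\section{Facets and Brill-Noether rays}

We turn to Theorem \ref{T:C}, for which we quote two more results.

\begin{fact}[{\cite{KL72}, \cite[Chap.~VII]{ACGH}}]\label{F:BN}
Let $r\geq\max\{1,d-g+1\}$ and $\rho=g-(r+1)(g-d+r)\geq0$. Then $\dim C_d^r\geq r+\rho$. If $C_d^r$ has pure dimension $r+\rho$, its class is tautological.
\end{fact}

For a \emph{Brill-Noether general} curve, $C_d^r$ is by definition empty if $\rho<0$, a finite disjoint union of $r$-dimensional complete linear series if $\rho=0$, and irreducible of dimension $r+\rho$ if $\rho>0$.

\begin{fact}[{\cite[Cor.~3.15]{FL17a}}]\label{F:deg}
A non-zero pseudoeffective class on a projective variety has positive degree with respect to every ample class.
\end{fact}

By compactness, a sequence of pseudoeffective classes therefore tends to zero as soon as its degrees do. Fact \ref{F:deg} also shows that $\AJ_n^r(C_d)$ is the face of $\Pseff_n(C_d)$ cut out by the hyperplane $\mu_{n+1-r}^\perp$. This face does not contain $x^m$, by Fact \ref{F:poincare}.

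\subsection{Non-trivial faces and facets}

We will use that multiplication by the semiample classes $x$ and $\theta$ preserves effectivity.

\begin{proof}[Proof of Theorem \ref{T:C}(1)]
For $n\geq g$, apply Theorem \ref{T:B}(1). Let $n<g$ and $N=\dim C_d^1$. If $d>g$ then $C_d^1=C_d$, and otherwise $N\geq 2d-g-1$ by Fact \ref{F:BN}. In both cases $N\geq n$.

Let $z$ be the class of the $N$-dimensional part of $C_d^1$. Since $\dim\alpha_d(C_d^1)<N$, we have $z\cdot\theta^N=0$. Let $a\leq N-n$ be the largest integer with $z\cdot\theta^a\neq0$. Then $z\cdot\theta^ax^{N-n-a}$ is a non-zero effective class killed by $\theta^n$, so it lies in $\AJ_n^1(C_d)$. It is tautological if $d>g$ or, by Fact \ref{F:BN}, if $C$ is Brill-Noether general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}(2)]
By Theorems \ref{T:A} and \ref{T:B}(1), we may assume that $n<g\leq d$. We must show that the hyperplane $(\theta^n)^\perp\subset R_n(C_d)$ is spanned by effective classes. It contains the effective monomials $x^t\theta^{m-t}$ for $0\leq t<d-g$, since $\theta^{g+1}=0$.

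For $n\leq k\leq g-1$, the series $|K_C-(g-1-k)p|$ contains a $\g^k_{g+k-1}$, say $\fl_k$. By \eqref{E:kill}, the effective class $\theta^{k-n}\cdot[\Gamma_g(\fl_k)]$ on $C_g$ is killed by $\theta^n$. So is its push-forward under the embedding $D\mapsto D+(d-g)p$ of $C_g$ in $C_d$. By Fact \ref{F:sub} and the projection formula, this push-forward is
$$x^{d-g}\,\theta^{k-n}\sum_{t=0}^{g-k}(-1)^t\frac{x^t\theta^{g-k-t}}{(g-k-t)!},$$
a polynomial of degree exactly $d-k$ in $x$.

Altogether we have found $(d-g)+(g-n)=m$ homogeneous polynomials of degree $m$ in $x$ and $\theta$, with pairwise distinct degrees in $x$. They span a hyperplane in the space of all such polynomials. Their classes therefore span a subspace of codimension at most one in $R_n(C_d)$, which must be $(\theta^n)^\perp$.
\end{proof}

\subsection{Brill-Noether rays}

In \cite{BKLV2}, part (3) is deduced from \cite[Thm.~4.15]{FL16}. We replace that theorem by the following inequality. The idea of using an effective divisor to descend to smaller subvarieties is taken from \cite[\S 4]{FL16}.

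\begin{lemma}\label{L:ineq}
Let $1\leq r\leq n$. There is a constant $c$ such that $[Z]\cdot x^n\leq c\,[Z]\cdot\theta^{n+1-r}x^{r-1}$ for every irreducible $n$-dimensional subvariety $Z\subseteq C_d$ not contained in $C_d^r$.
\end{lemma}

\begin{proof}
Fix a very ample multiple $h$ of $x$ such that $h-\theta$ is ample. We show, by induction on the dimension of an irreducible subvariety $Y\subseteq C_d$, that some constant works for all such $Z$ contained in $Y$.

We may assume that $Y\not\subseteq C_d^r$, so the general fiber of $Y\to\alpha_d(Y)$ has dimension $k<r$. Choose $k+1$ sections of $h$ such that the induced rational map $Y\dashrightarrow\Pic^d(C)\times\PP^k$ is generically finite onto its image. Let $Y'\to Y$ be the blow-up of their base scheme, and let $H$ be the pull-back to $Y'$ of the hyperplane class of $\PP^k$. Then $H$ is nef, $H^r=0$, and $h-H$ is the class of the exceptional divisor $E_1$. Moreover $\theta+H$ is big. By Kodaira's lemma, $b(\theta+H)-h$ is the class of an effective Cartier divisor $E_2$ for some $b>0$.

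The induction hypothesis takes care of those $Z$ that lie in the image of $E_1\cup E_2$. For any other $Z$, the strict transform $Z'$ lies in neither $E_1$ nor $E_2$. Since $h$, $H$ and $\theta$ are nef, we may replace one factor at a time and obtain
$$[Z']\cdot h^n\leq b^n[Z']\cdot(\theta+H)^n\leq b^n\sum_{j<r}\binom{n}{j}[Z']\cdot\theta^{n-j}h^j\leq(2b)^n\,[Z']\cdot\theta^{n+1-r}h^{r-1}.$$
The projection formula gives the same inequality for $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}(3)]
Put $n=r+\rho=\dim C_d^r$. The class of each component of $C_d^r$ is a positive multiple of $[C_d^r]$. Indeed, for $\rho>0$ there is one component, and for $\rho=0$ each has class proportional to $\gamma_0$ by Fact \ref{F:sub}. Since $\dim\alpha_d(C_d^r)\leq\rho$, Fact \ref{F:BN} gives $[C_d^r]\in\AJt_n^r(C_d)\subseteq\AJ_n^r(C_d)$.

Conversely, let $z\in\AJ_n^r(C_d)$. Write $z=\lim_k(a_k[C_d^r]+z_k)$, where $a_k\geq0$ and $z_k$ is the class of an effective real cycle with no component in $C_d^r$. By Lemma \ref{L:ineq},
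$$z_k\cdot x^n\leq c\,z_k\cdot\theta^{\rho+1}x^{r-1}\longrightarrow c\,z\cdot\theta^{\rho+1}x^{r-1}=0.$$
Hence $z_k\to0$ by Fact \ref{F:deg}, and $z\in\cone([C_d^r])$. This ray is extremal because it is a face.
\end{proof}

\end{document}
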